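\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\def\bC{\mathbb{C}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bD{\mathbb{D}}
\def\cW{\mathcal{W}}
\def\cO{\mathcal{O}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\fh{\mathfrak{h}}
\def\fs{\mathfrak{s}}
\def\Wr{\mathrm{Wr}}
\def\Diff{\mathrm{Diff}}
\def\Rot{\mathrm{Rot}}
\def\PSU{\mathrm{PSU}}
\def\Vir{\mathrm{Vir}}
\def\db{\bar{\partial}}
\newcommand\ol{\overline}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}

\title{Homogeneous complex manifolds for the diffeomorphism group of the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

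\begin{document}
\maketitle

\begin{abstract}
We show that every $2$-transitive invariant CR structure of finite codimension on a
nontrivial homogeneous space of $G=\Diff_+(S^1)$ comes from a compact Riemann surface
bounded by the circle. We deduce, with no assumption on the isotropy group, that
$G/\Rot(S^1)$ and $G/\PSU(1,1)$ are the only nontrivial homogeneous complex manifolds of
$G$. We also classify all left-invariant complex structures on the Virasoro group.
\end{abstract}

\section{Introduction}

The symbols $\bZ,\bR,\bC$ have their usual meaning. The circle $S^1=\bR/2\pi\bZ$ has
coordinate $\theta$, and $t=e^{i\theta}$ identifies it with the boundary of the closed unit
disc $\bD$. Functions, vector spaces and subalgebras are complex unless they are called
real, and a bar stands for complex conjugation. Spaces of smooth functions and vector fields
carry the $C^\infty$ topology.

Put $A=C^\infty(S^1)$ and $\cW=A\frac{d}{d\theta}$. Identifying a vector field with its
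coefficient, we have
\[
[x,y]=xy'-x'y,\qquad x\cdot a=xa'\qquad(x,y\in\cW,\ a\in A).
\]
The fields $d_n=t^{n+1}\frac{d}{dt}$ span the Witt algebra, which is dense in $\cW$, and
$\cW$ is the complexified Lie algebra of the group $G=\Diff_+(S^1)$. An invariant CR
structure on a homogeneous space $G/H$ is given by a closed subalgebra $\fp\subseteq\cW$
such that $\fp\cap\ol{\fp}$ is the complexified Lie algebra of $H$. Its codimension is that
of $\fp+\ol{\fp}$ in $\cW$, and it is a complex structure when $\fp+\ol{\fp}=\cW$.

For compact Lie groups the invariant complex structures are known by the work of Samelson,
Wang and Pittie \cite{Sa,Wa,Pi}. For $G$, two examples have been studied since the 1980s:
$G/\Rot(S^1)$, which Kirillov identified with a space of univalent functions
\cite{K,KY,BR}, and $G/\PSU(1,1)$, which lies in the universal Teichm\"uller space \cite{NV}.
Both are coadjoint orbits of the Virasoro group \cite{Wi}, and it is stated in \cite{NV,Se}
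that no other coadjoint orbit is K\"ahler. Lempert \cite{L} constructed a left-invariant CR
structure on $G$ and a left-invariant complex structure on the Virasoro group. Further CR
structures come from the action of vector fields on moduli of Riemann surfaces
\cite{Ko,BS,MP}.

The stabilizers of the coadjoint orbits in \cite{Wi} form a known list, and invariance under
a stabilizer restricts $\fp$. No such information is available when $H$ is unknown, or when
$H$ is trivial as in Lempert's examples. To our knowledge it has remained open whether $G$ has
other homogeneous complex manifolds, and whether the Virasoro group has other kinds of
left-invariant complex structures. The closest structural result is algebraic: Buzaglo and
Ingalls \cite{BI} attach a curve to each infinite dimensional subalgebra of the vector fields
on a given affine curve. Here no ambient curve is given, and the fields need not be analytic.

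Our first aim is to find all proper closed subalgebras $\fp$ which are $2$-transitive on $S^1$
and for which $\fp+\ol{\fp}$ has finite codimension. Each of them has finite codimension in
the algebra of holomorphic vector fields on a compact Riemann surface with smoothly
parametrized boundary $S^1$ (Theorem \ref{main}). Our second aim is to answer the two questions
above, where $2$-transitivity is automatic. The two known homogeneous complex manifolds are
the only ones (Theorem \ref{homog}), and up to conjugacy and sign the left-invariant complex
structures on the Virasoro group are given by one parameter $\lambda\in\bC\setminus\bR$
(Proposition \ref{vir}).

The proof makes $\fp$ a module over a commutative algebra of functions, by a Wronskian identity
familiar from Razmyslov's work \cite{Ra}. A Cauchy transform argument in the manner of Wermer,
Bishop and Stolzenberg \cite{We,Bi,St} then gives one interior point of the surface. Their
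methods alone do not give a smooth boundary for smooth data. We obtain it by allowing poles at
the interior point and intersecting with the conjugate algebra, which produces an algebra of
Krichever--Novikov type \cite{KN} on the double of the surface.

Section \ref{pre} contains definitions and auxiliary lemmas. Multipliers are studied in
Section \ref{mult}. The subalgebras are classified in Section \ref{class} and the homogeneous
complex manifolds in Section \ref{cx}. Section \ref{ex} treats coadjoint orbits, the Virasoro
group and CR structures on $G$.

\section{Preliminaries}\label{pre}

This section fixes terminology and records the facts used later.

For a subspace $\fp\subseteq\cW$, let $\fp^\perp$ be the space of distributions on $S^1$ which
annihilate $\fp$.

\begin{defi}
The \emph{defect} of $\fp$ is $\kappa(\fp)=\dim\cW/(\fp+\ol{\fp})$. We call $\fp$
\emph{$2$-transitive} if for all $p\neq q$ in $S^1$ there is $x\in\fp$ with $x(p)\neq0=x(q)$.
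\end{defi}

A \emph{bordered surface} is a compact connected Riemann surface $\Sigma$ with boundary,
together with a smooth diffeomorphism $S^1\to\partial\Sigma$ of either orientation. If $\Sigma$
has genus $g$, its double $X$ is a closed Riemann surface of genus $2g$ with an antiholomorphic
involution $\tau$. Let $A(\Sigma)$ and $\cW(\Sigma)$ be the functions and the vector fields
which are smooth on $\Sigma$ and holomorphic inside. Restriction to the boundary makes them
subalgebras of $A$ and $\cW$. For an effective divisor $D$, let $\cW(\Sigma,D)$ consist of the
fields in $\cW(\Sigma)$ that vanish on $D$. By \cite{GN} there is a holomorphic function $\zeta$
without critical points on a neighbourhood of $\Sigma$ in $X$. With $\xi=d/d\zeta$ we have
$\cW(\Sigma)=A(\Sigma)\xi$.

Let $\cW_{\geq k}$ be the closed span of the $d_n$ with $n\geq k$. Then
$\cW_{\geq-1}=\cW(\bD)$ and $\cW_{\geq0}=\cW(\bD,[0])$. Since $\ol{d_n}=-d_{-n}$, the reflection
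$\theta\mapsto-\theta$ takes $\cW_{\geq k}$ to its complex conjugate.

We quote two approximation theorems.

\begin{lemm}[\cite{St}]\label{arc}
A smoothly embedded compact arc $K\subset\bC^N$ is polynomially convex. Hence, by the Oka--Weil
theorem, a function holomorphic near $K$ is a uniform limit of polynomials on some
neighbourhood of $K$.
\end{lemm}

\begin{lemm}[\cite{BSt,Ro}, Runge's theorem]\label{runge}
Let $X$ be a closed Riemann surface, $K\subset X$ a compact set with connected complement, and
$Q\in X\setminus K$. A function holomorphic near $K$ is a uniform limit on $K$ of meromorphic
functions on $X$ with no pole other than $Q$.
\end{lemm}

A smooth function is \emph{flat} on a set if it vanishes there with all its derivatives.

\begin{lemm}\label{almost}
A smooth section of a holomorphic line bundle along a smoothly embedded curve in a Riemann
surface has a smooth extension $h$ near the curve with $\db h$ flat on the curve.
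\end{lemm}
\begin{proof}
In local coordinates $(s,\rho)$ in which the curve is $\rho=0$, the equation $\db h=0$ has the
form $\partial_\rho h=c\,\partial_sh$. It determines the Taylor series of $h$ in $\rho$ uniquely
from $h|_{\rho=0}$. Apply Borel's theorem and a partition of unity.
\end{proof}

Write $\Wr(x_1,x_2,x_3)=\det(x_j^{(k-1)})_{1\leq j,k\leq 3}$ for the Wronskian. The next
identities are classical (cf. \cite{Ra,Gr}).

\begin{lemm}\label{ident}
For $x_1,x_2,x_3,x,y\in\cW$ and $a\in A$,
\begin{align}
&\sum_{\sigma\in S_3}\mathrm{sgn}(\sigma)[x_{\sigma(1)},[x_{\sigma(2)},[x_{\sigma(3)},y]]]
=-2\,\Wr(x_1,x_2,x_3)\,y,\label{wr}\\
&[x,ay]-a[x,y]=(x\cdot a)y,\qquad [x,ay]-[ax,y]=2(x\cdot a)y.\label{leib}
\end{align}
Moreover $\Wr(ax_1,ax_2,ax_3)=a^3\,\Wr(x_1,x_2,x_3)$.
\end{lemm}
\begin{proof}
The left side of \eqref{wr} is the cyclic sum of $[x_1,[u,y]]$ with $u=[x_2,x_3]$, and
\[
[x_1,[u,y]]=x_1uy''-x_1'uy'+(x_1'u'-x_1u'')y.
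\]
The cyclic sums of $x_1u$, $x_1'u$, $x_1'u'$, $x_1u''$ are $0$, $0$, $-\Wr$, $\Wr$. The other
formulas come from the Leibniz rule.
\end{proof}

\begin{lemm}\label{twotrans}
Let $\fp$ be a subalgebra. Suppose that for all $p\neq q$ the map
$x\mapsto(x(p),x'(p),x(q),x'(q))$ takes $\fp+\ol{\fp}$ onto $\bC^4$. Then $\fp$ is
$2$-transitive. In particular, this holds if $\kappa(\fp)=0$.
\end{lemm}
\begin{proof}
The elements of $\fp$ have no common zero. If $2$-transitivity fails at $p,q$, there is
therefore $\lambda\neq0$ with $x(p)=\lambda x(q)$ for all $x\in\fp$. Fix $y\in\fp$ with $y(q)=1$.
The same relation for $[y,x]$ reads
\[
x'(p)-x'(q)=(y'(p)-y'(q))\,x(q).
\]
So the image of $\fp$ lies in a plane which contains the real vector $(0,1,0,1)$. Then the image
of $\fp+\ol{\fp}$ has dimension at most $3$, a contradiction.
\end{proof}

The last two lemmas concern subalgebras of $\cW(\Sigma)$.

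\begin{lemm}\label{index}
Let $\Sigma$ be a bordered surface of genus $g$.
\begin{enumerate}
\item $\cW(\Sigma)$ is perfect. It is closed in $\cW$, and so is every $\cW(\Sigma,D)$.
\item A subspace $\fp\subseteq\cW(\Sigma)$ has finite defect if and only if it has finite
codimension $m$ in $\cW(\Sigma)$. In that case
\begin{equation}\label{ind}
\dim(\fp\cap\ol{\fp})-\kappa(\fp)=3-6g-2m.
\end{equation}
\end{enumerate}
\end{lemm}
\begin{proof}
By \eqref{leib}, $2y=[\xi,\zeta y]-[\zeta\xi,y]$, so $\cW(\Sigma)$ is perfect. If a sequence
$a_k\in A(\Sigma)$ converges in $A$, then for each $j$ the functions $\xi^j\cdot a_k$ converge
uniformly on the boundary, hence on $\Sigma$. This proves (1).

The conjugate of $\cW(\Sigma)$ consists of the boundary values of fields holomorphic on
$\tau\Sigma$. By Morera's theorem, $\cW(\Sigma)\cap\ol{\cW(\Sigma)}=H^0(X,T_X)$. By Cauchy's
theorem, every $u\in\cW(\Sigma)+\ol{\cW(\Sigma)}$ satisfies $\int_{\partial\Sigma}u\omega=0$ for
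all holomorphic quadratic differentials $\omega$ on $X$.

Conversely, let $u\in\cW$ satisfy these conditions. Extend it to a smooth section $h$ of $T_X$ as
in Lemma \ref{almost}. The form equal to $\db h$ on $\Sigma$ and to $0$ elsewhere is smooth. By
Stokes' theorem and Serre duality it equals $\db w$ for a smooth section $w$. Then $h-w$ is
holomorphic inside $\Sigma$ and $w$ is holomorphic inside $\tau\Sigma$, so
$u\in\cW(\Sigma)+\ol{\cW(\Sigma)}$. By Riemann--Roch, the addition map
$\cW(\Sigma)\oplus\ol{\cW(\Sigma)}\to\cW$ thus has index $h^0(T_X)-h^0(K_X^2)=3-6g$.

The kernel of $\cW(\Sigma)/\fp\to\cW/(\fp+\ol{\fp})$ lies in the image of the finite dimensional
space $\cW(\Sigma)\cap\ol{\cW(\Sigma)}$. So finite defect implies $m<\infty$. If $m<\infty$,
restricting the addition map to $\fp\oplus\ol{\fp}$ lowers its index by $2m$, which gives (2).
\end{proof}

The following argument is standard for algebraic vector fields (cf. \cite{Gr,PS}).

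\begin{lemm}\label{cofinite}
A subalgebra $\fp$ of finite codimension in $\cW(\Sigma)$ contains $\cW(\Sigma,D)$ for an
effective divisor $D$ supported on the common zeros of $\fp$ in $\Sigma$.
\end{lemm}
\begin{proof}
The kernel $\fp_1$ of the action of $\fp$ on $\cW(\Sigma)/\fp$ has finite codimension. So we can
choose a field $0\neq x\in\fp_1$, and then a nonconstant function $a$ with $ax\in\fp_1$, both
holomorphic on a neighbourhood of $\Sigma$. By \eqref{leib}, $c=x\cdot a$ belongs to the ideal
\[
J=\{h\in A(\Sigma)\mid h\cW(\Sigma)\subseteq\fp\},
\]
and $\fp\cdot J\subseteq J$. The function $c$ has finitely many zeros in $\Sigma$, each of finite
order. Taylor expansion at these zeros identifies $A(\Sigma)/cA(\Sigma)$ with a product of
truncated polynomial rings. Hence $J$ is the ideal of an effective divisor $D$, and
$\cW(\Sigma,D)=J\xi\subseteq\fp$. If some $y\in\fp$ were nonzero at a point of $D$, it would lower
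the minimal order of vanishing of $J$ there, contradicting $y\cdot J\subseteq J$.
\end{proof}

\section{Multipliers of closed subalgebras}\label{mult}

We now attach a commutative algebra to a closed subalgebra of $\cW$ and use it to find an interior
point of the surface.

For a closed subalgebra $\fp$, put
\[
B(\fp)=\{a\in A\mid a\fp\subseteq\fp\}.
\]
This is a closed unital subalgebra of $A$. By Lemma \ref{ident},
\begin{equation}\label{B}
\Wr(\fp,\fp,\fp)\subseteq B(\fp),\qquad \fp\cdot B(\fp)\subseteq B(\fp).
\end{equation}
For the rest of this section, $\fp\neq\cW$ is a closed $2$-transitive subalgebra of finite defect.

\begin{prop}\label{embed}
\begin{enumerate}
\item Some Wronskian of three elements of $\fp$ is nonconstant.
\item There is a smooth embedding $F:S^1\to\bC^N$ with components in $B(\fp)$.
\item No nonzero element of $\fp^\perp$ has finite support.
\end{enumerate}
\end{prop}
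\begin{proof}
Fix $p\in S^1$. Since the defect is finite, the Taylor series at $p$ of the elements of $\fp$ span
an infinite dimensional space. So $\fp$ has elements of arbitrarily large finite order at $p$. The
bracket with an element that is nonzero at $p$ lowers a positive order by exactly one. Hence all
orders occur. The Wronskian $a$ of elements of orders $0,1,3$ has a simple zero at $p$. This proves
(1).

Let $q\neq p$ and choose $x\in\fp$ with $x(p)\neq0=x(q)$. Then $xa'\in B(\fp)$ vanishes at $q$ but
not at $p$. Thus $B(\fp)$ separates points and tangent vectors, and (2) follows by compactness.

Polynomials in $F$ realize all jets of finite order along a finite set, and some element of $\fp$
has no zero on this set. As $\fp$ is a $B(\fp)$-module, it realizes all such jets too. This gives
(3).
\end{proof}

For almost every linear form $\ell$ on $\bC^N$, Sard's theorem shows that $0$ is a regular value of
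$\theta\mapsto\ell(F'(\theta))$ and of $(s,\theta)\mapsto\ell(F(s)-F(\theta))$ on $s\neq\theta$. Fix
such an $\ell$. Then $f=\ell\circ F\in B(\fp)$ is an immersion, and the pairs $s\neq\theta$ with
$f(s)=f(\theta)$ are isolated and stay away from the diagonal. So the set $Z$ of points occurring in
these pairs is finite.

Put $\gamma=f(S^1)$. For $p\notin Z$, a small disc $\Delta$ centred at $f(p)$ meets $\gamma$ in one
arc, which cuts $\Delta$ into two sides. The components of $\bC\setminus\gamma$ containing these
sides are called \emph{adjacent}. Since $\bC\setminus f(Z)$ is connected, any two components are
joined by a chain of adjacent ones. There are finitely many components, because each borders on the
image of one of the finitely many components of $S^1\setminus Z$.

Let $\fq$ be a closed subspace with $\fp\subseteq\fq\neq\cW$ and $f\fq\subseteq\fq$. For $x\in\fq$
and $\mu\in\fq^\perp$ put
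\[
C_{x,\mu}(z)=\Big\langle\mu,\frac{x}{f-z}\Big\rangle,\qquad z\in\bC\setminus\gamma.
\]
This function is holomorphic. As $\mu$ has finite order, each derivative of $C_{x,\mu}$ grows at
most like a power of $1/\mathrm{dist}(z,\gamma)$ near $\gamma$. Call a component $\Omega$ of
$\bC\setminus\gamma$ \emph{regular for $\fq$} if all $C_{x,\mu}$ vanish on it. By the Hahn--Banach
theorem, this means that $(f-z)^{-1}\fq\subseteq\fq$ for all $z\in\Omega$. It is enough to have this
inclusion for one $z\in\Omega$, since then all derivatives of all $C_{x,\mu}$ vanish at $z$.
Expansion in $1/z$ shows that the unbounded component is regular.

\begin{prop}\label{cauchy}
There is $z_0\notin\gamma$ with $\dim\fq/(f-z_0)\fq=1$.
\end{prop}
\begin{proof}
Let $u_{x,\mu}$ be the convolution of $-1/z$ with the distribution $f_*(x\mu)$ on $\bC$. Writing
$\db=\partial/\partial\bar z$, we have
\[
\db u_{x,\mu}=-\pi f_*(x\mu),\qquad u_{x,\mu}=C_{x,\mu}\ \text{ on }\bC\setminus\gamma .
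\]

We first show that some component is not regular. Suppose that all are regular. Take $p\notin Z$,
and let $\rho$ be a real defining function of the arc $\gamma\cap\Delta$. The distribution
$u=u_{x,\mu}$ is supported on $\gamma$, so $\rho^ku=0$ near $f(p)$ for some $k$. Also
$\rho\,\db u=0$. If $k\geq1$, then
\[
0=\db(\rho^ku)=k\rho^{k-1}(\db\rho)\,u,
\]
and $\db\rho\neq0$ gives $\rho^{k-1}u=0$. Hence $u=0$ near $f(p)$, and $x\mu=0$ near $p$. Taking
$x(p)\neq0$, we see that every $\mu\in\fq^\perp$ is supported in $Z$. By Proposition
\ref{embed}(3), $\fq^\perp=0$, which contradicts $\fq\neq\cW$.

So there is a component $\Omega$ which is not regular and is adjacent to a regular one. Choose
$p\notin Z$ and $\Delta$ so that one side $\Delta^+$ lies in $\Omega$ and the other side $\Delta^-$
lies in a regular component. Let $x,y\in\fq$ with $y(p)\neq0$. After shrinking $\Delta$, Lemma
\ref{almost} gives a smooth function $h$ on $\Delta$ with $h\circ f=x/y$ and $\db h$ flat on the
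arc. For $\mu\in\fq^\perp$ put $w_\mu=u_{x,\mu}-hu_{y,\mu}$. Since $f_*(x\mu)=hf_*(y\mu)$ on
$\Delta$,
\[
\db w_\mu=-(\db h)\,u_{y,\mu}.
\]
The right side is smooth. Indeed, by the growth estimate, $(\db h)C_{y,\mu}$ extends by zero to a
smooth function on $\Delta$. This function represents $(\db h)u_{y,\mu}$, because a test function
that is flat on the arc is the $C^\infty$ limit of its cut-offs away from the arc.

By elliptic regularity $w_\mu$ is smooth. It vanishes on $\Delta^-$, so it is flat on the arc. For
$\mu,\nu\in\fq^\perp$ we have on $\Delta^+$
\begin{equation}\label{minor}
C_{x,\mu}C_{y,\nu}-C_{x,\nu}C_{y,\mu}=w_\mu C_{y,\nu}-w_\nu C_{y,\mu},
\end{equation}
and this tends to $0$ at the arc. Its extension by zero to $\Delta$ is holomorphic by Morera's
theorem. Hence the left side of \eqref{minor} vanishes on $\Omega$. The elements $y$ with
$y(p)\neq0$ span $\fq$, so this holds for all $x,y\in\fq$.

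Thus for $z_0\in\Omega$ the bilinear form $(x,\mu)\mapsto C_{x,\mu}(z_0)$ has rank at most one. It is
nonzero because $\Omega$ is not regular. Its kernel in $\fq$ is $(f-z_0)\fq$.
\end{proof}

\begin{theo}\label{point}
There are a closed subalgebra $\fq\supseteq\fp$ and a nowhere vanishing function $b$ in $B=B(\fq)$
with the following properties.
\begin{enumerate}
\item $\fn=\bigcup_{n\geq0}b^{-n}\fq$ is a dense subalgebra of $\cW$.
\item $\dim B/bB=1$ and $\bigcap_nb^nB=0$. Hence $B[b^{-1}]$ is a domain, and the order in $b$ is a
valuation $v$ on it with $B=\{v\geq0\}$.
\item $B\cap\ol{B}=\bC$.
\end{enumerate}
\end{theo}
\begin{proof}
Consider the closed subalgebras different from $\cW$ which contain $\fp$ and are stable under
multiplication by $B(\fp)$. Among them choose $\fq$ with the largest number of regular components.
Take $z_0$ from Proposition \ref{cauchy} and put $b=f-z_0$. For $x,y\in\fq$ and $j,k\in\bZ$,
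\begin{equation}\label{bb}
[b^jx,b^ky]=b^{j+k}[x,y]+(k-j)b^{j+k-1}(x\cdot b)y\in b^{j+k-1}\fq .
\end{equation}
So $\fn$ is a subalgebra. Its closure is stable under $B(\fp)$, under $b^{-1}$, and under
$(f-z)^{-1}$ for $z$ in any component regular for $\fq$. The component of $z_0$ is not regular for
$\fq$. By the choice of $\fq$, the closure of $\fn$ is $\cW$. This proves (1).

We claim that $\fq_\infty=\bigcap_nb^n\fq$ is zero. It is closed, and by \eqref{bb} and (1) it is an
ideal of $\cW$. Suppose that $x\in\fq_\infty$ has no zero on an open interval $I$. For every $a\in A$
we have $x^2a'=[x,ax]\in\fq$. So $x^2\mu$ is constant on $I$ for each $\mu\in\fq^\perp$. The same
applies to $f\mu\in\fq^\perp$, and $f$ is not constant on $I$. Hence every $\mu\in\fq^\perp$ vanishes
on $I$.

Choose a closed arc $E\neq S^1$ whose interior contains $S^1\setminus I$. By Lemma \ref{arc}, applied
to $F(E)$ and $1/(\ell-z_0)$, there are polynomials $P_k$ with $P_k(F)\to b^{-1}$ in $C^\infty(E)$.
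For $y\in\fq$ and $\mu\in\fq^\perp$ we get
\[
\langle\mu,b^{-1}y\rangle=\lim_k\langle\mu,P_k(F)y\rangle=0.
\]
So $b^{-1}\fq\subseteq\fq$, which contradicts $\dim\fq/b\fq=1$. The claim follows.

The algebra $B$ acts on the line $\fq/b\fq$ by a character $\chi$. We have $\chi(a)=0$ exactly when
$a/b\in B$, so $\dim B/bB=1$. An element of $\bigcap_nb^nB$ multiplies $\fq$ into $\fq_\infty=0$, so it
is zero, as $\fq$ has no common zero. Thus each nonzero element of $B[b^{-1}]$ is uniquely $b^ka$ with
$a\in B$ and $\chi(a)\neq0$. This proves (2).

If $a\in B$ is real and nonconstant, then $\varphi\circ a\in B$ for every smooth function $\varphi$ on
$\bR$, by polynomial approximation. Two functions $\varphi$ with disjoint supports then give zero
divisors in $B$, against (2). Since $B\cap\ol{B}$ is spanned by real functions, (3) follows.
\end{proof}

\section{Subalgebras of finite defect}\label{class}

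The surface is constructed in this section, starting with its double. Keep the notation of Theorem
\ref{point} and put
\[
\fm=\fn\cap\ol{\fn},\qquad R=B[b^{-1}]\cap\ol{B[b^{-1}]},\qquad \fm^+=\fm\cap\fq,\qquad R^+=R\cap B .
\]
By \eqref{B} and Lemma \ref{ident}, the Lie algebra $\fm$ acts on $R$ by derivations and its Wronskians
lie in $R$. The same holds for $\fm^+$ and $R^+$.

\begin{lemm}\label{dense}
$\fm$ is dense in $\cW$, and $\fm^+$ is dense in $\fq$.
\end{lemm}
\begin{proof}
The space $\fq+\ol{\fq}$ is a continuous linear image of a Fr\'echet space and has finite codimension.
So it is closed. As $\ol{\fn}$ is dense, there is $n$ with $\fq+\ol{b^{-n}\fq}=\cW$.

Given $u\in\cW$, choose $x_k\in\fn$ and $y_k\in\ol{\fn}$, both tending to $u$. By the open mapping
theorem, $x_k-y_k=\tilde x_k-\tilde y_k$ with $\tilde x_k\in\fq$ and $\tilde y_k\in\ol{b^{-n}\fq}$
tending to $0$. Then $x_k-\tilde x_k=y_k-\tilde y_k$ lies in $\fm$ and tends to $u$. If $u\in\fq$, take
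$x_k=u$. The resulting sequence lies in $\fm^+$.
\end{proof}

For a closed Riemann surface $X$ and a finite set $S\neq\emptyset$, write $\cO(X\setminus S)$ for the
meromorphic functions on $X$ with all poles in $S$.

\begin{prop}\label{curve}
There are a connected closed Riemann surface $X$, an antiholomorphic involution $\tau$, a point
$P\in X$ and a diffeomorphism $\iota$ of $S^1$ onto a component $\Gamma$ of the fixed set of $\tau$,
with $P,\tau P\notin\Gamma$, such that:
\begin{enumerate}
\item pull-back by $\iota$ identifies $R$ with a subalgebra of finite codimension in
$\cO(X\setminus\{P,\tau P\})$;
\item $R\cap B$ and $R\cap\ol{B}$ consist of the elements of $R$ regular at $P$ and at $\tau P$,
respectively;
\item every element of $\fm$ is the pull-back of a meromorphic vector field on $X$.
\end{enumerate}
\end{prop}
\begin{proof}
The function $\Wr(d_{-1},d_0,d_2)$ is a nonzero multiple of $t$. By Lemma \ref{dense}, $R$ contains a
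function $r$ so close to $t$ that it embeds $S^1$ in $\bC$.

Put $R_n=b^{-n}B\cap\ol{b^{-n}B}$. Then $R=\bigcup_nR_n$ and $R_nR_k\subseteq R_{n+k}$. By Theorem
\ref{point}, $R$ is a domain and $R_n/\bC$ embeds in the sum of $b^{-n}B/B$ and its conjugate. So
$\dim R_n\leq2n+1$. Let $r\in R_d$, and let $r_1,\dots,r_k\in R_e$ be linearly independent over
$\bC(r)$. The products $r^jr_i$ with $0\leq j\leq n$ give
\[
k(n+1)\leq2(nd+e)+1\qquad\text{for all }n,
\]
so $k\leq2d$. Thus the fraction field $K$ of $R$ is finite over $\bC(r)$. It is the field of meromorphic
functions on a connected closed Riemann surface $X$, and complex conjugation on $R$ induces $\tau$.

The valuation $v$ is nontrivial on $K$, for otherwise $R=\ol{R}\subseteq B\cap\ol{B}=\bC$. So it is a
positive multiple of the order at a point $P$. This gives (2).

Let $R'\subseteq R$ be any finitely generated, conjugation stable subalgebra with fraction field $K$. The
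set $S$ of poles of its elements is finite, nonempty and $\tau$-stable, and $R'$ has finite codimension
in its normalization $\cO(X\setminus S)$. Suppose that $S$ contains a point $Q\neq P,\tau P$. Then $R'$
contains a nonconstant element of the infinite dimensional space $\cO(X\setminus\{Q\})$. By (2) this
element lies in $B\cap\ol{B}$, which is impossible. Hence $S=\{P,\tau P\}$. Since $R$ is the union of such
subalgebras, it has finite codimension in $\cO(X\setminus\{P,\tau P\})$.

So $R$ is the coordinate ring of an affine curve $Y$ with normalization $X\setminus\{P,\tau P\}$.
Evaluation defines a smooth map $\iota:S^1\to Y$, which is an embedding because $r\in R$. Each $x\in\fm$ is
a derivation of $R$, that is, an algebraic vector field on $Y$. Its local flow preserves the finite singular
set of $Y$, so it vanishes on this set. For each $p\in S^1$, Lemma \ref{dense} gives $x\in\fm$ with
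$(x\cdot r)(p)\neq0$. Thus $\iota(p)$ is a nonsingular point, and $\iota$ is a smooth embedding into
$X\setminus\{P,\tau P\}$.

Evaluation commutes with conjugation, so $\tau\iota=\iota$. The fixed set of $\tau$ is a disjoint union of
real analytic circles, and $\iota(S^1)$ must be one of them. This proves (1). Finally, $x\in\fm$ is the
pull-back of the meromorphic field $(x\cdot r)\frac{d}{dr}$.
\end{proof}

\begin{prop}\label{half}
The circle $\Gamma$ bounds a bordered surface $\Sigma\subset X$, and $\fq\subseteq\cW(\Sigma)$.
\end{prop}
\begin{proof}
By Proposition \ref{embed}(1) and Lemma \ref{dense}, some Wronskian of elements of $\fm^+$ is nonconstant.
So $R^+\neq\bC$. If $P=\tau P$, then $R^+\subseteq B\cap\ol{B}$ by Proposition \ref{curve}(2). Hence
$P\neq\tau P$, and $R^+$ has finite codimension in $\cO(X\setminus\{\tau P\})$.

Every $x\in\fm^+$ is holomorphic away from $\tau P$. Indeed, suppose that $x$ has a pole of order $k\geq1$ at
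$Q\neq\tau P$. All sufficiently large orders of vanishing at $Q$ occur in $R^+$. Take $a\in R^+$ whose order
is not divisible by $k+1$. Each application of $x$ lowers the order by exactly $k+1$. So some $x^j\cdot a$
has a pole at $Q$, although it lies in $R^+$.

Suppose that $X\setminus\Gamma$ is connected. Lemma \ref{runge}, applied to thin closed annuli around
$\Gamma$, shows that the closure of $\cO(X\setminus\{\tau P\})$ in $A$ contains all real analytic functions on
$\Gamma$. So this closure is $A$. Since $B$ is closed and contains $R^+$, it has finite codimension in $A$.
This contradicts $B\cap\ol{B}=\bC$.

Therefore $X\setminus\Gamma$ has two components. Let $\Sigma$ be the closure of the one that does not contain
$\tau P$, with boundary parametrized by $\iota$. Then $\fm^+\subseteq\cW(\Sigma)$. Taking closures and using
Lemmas \ref{dense} and \ref{index}(1), we get $\fq\subseteq\cW(\Sigma)$.
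\end{proof}

We can now state the classification.

\begin{theo}\label{main}
For a subalgebra $\fp\neq\cW$ the following are equivalent.
\begin{enumerate}
\item $\fp$ is closed, $2$-transitive and of finite defect.
\item There are a bordered surface $\Sigma$ and an effective divisor $D$ in its interior with
\[
\cW(\Sigma,D)\subseteq\fp\subseteq\cW(\Sigma).
\]
\end{enumerate}
In this case $D$ can be chosen with support in the common zeros of $\fp$, and \eqref{ind} holds.
\end{theo}
\begin{proof}
Assume (1). Theorem \ref{point} and Proposition \ref{half} give $\fp\subseteq\cW(\Sigma)$. By Lemma
\ref{index} the codimension is finite and \eqref{ind} holds. Lemma \ref{cofinite} gives $D$, which lies in the
interior because $\fp$ has no common zero on $S^1$.

Assume (2). Then $\fp$ is closed and of finite defect by Lemma \ref{index}. It is $2$-transitive because
holomorphic functions near $\Sigma$ can be prescribed to finite order at finitely many points.
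\end{proof}

The word ``$2$-transitive'' cannot be omitted: the fields vanishing at one point of $S^1$ form a closed
subalgebra of defect $1$. By Lemma \ref{twotrans} it is automatic when $(\fp+\ol{\fp})^\perp$ has no nonzero
element of finite support, for example when this space consists of smooth quadratic differentials.

\begin{coro}\label{max}
Each $\cW(\Sigma)$ is a maximal closed subalgebra of $\cW$. In Theorem \ref{main}, the algebra $\cW(\Sigma)$ is
uniquely determined by $\fp$.
\end{coro}
\begin{proof}
By Theorem \ref{main}, a proper closed subalgebra containing $\cW(\Sigma)$ lies in some $\cW(\Sigma')$. By
Lemma \ref{index}, $\cW(\Sigma)$ has finite codimension in $\cW(\Sigma')$. The bracket of two fields vanishing
to order at least $k\geq1$ at a point vanishes to order at least $2k$. So the perfect algebra $\cW(\Sigma)$
has no common zero inside $\Sigma'$, and it has none on the boundary. Lemma \ref{cofinite} gives
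$\cW(\Sigma)=\cW(\Sigma')$.

For uniqueness, we show that $a\in A$ lies in $A(\Sigma)$ if and only if for each $p\in S^1$ there is
$x\in\fp$ with $x(p)\neq0$ and $a^nx\in\fp$ for all $n\geq0$. If $a\in A(\Sigma)$, take $x$ in
$\cW(\Sigma,D)$. Conversely, the quotient $h$ of the holomorphic extensions of $ax$ and $x$ is meromorphic
inside $\Sigma$, and it is smooth up to the boundary near $p$ with boundary values $a$. It is independent of
$p$ and $x$, since $(ax)y=(ay)x$. It has no pole, since $h^nx$ is the holomorphic extension of $a^nx$ for all
$n$. So $\fp$ determines $A(\Sigma)$. The formula $x=(x\cdot\zeta)\xi$ shows that
$\cW(\Sigma)=\{x\in\cW\mid x\cdot A(\Sigma)\subseteq A(\Sigma)\}$.
\end{proof}

\section{Homogeneous complex manifolds for $\Diff_+(S^1)$}\label{cx}

We turn to defect zero, first for the Lie algebra and then for the group.

\begin{theo}\label{zero}
Let $\fp\neq\cW$ be a closed subalgebra with $\fp+\ol{\fp}=\cW$. Then $\fp$ or $\ol{\fp}$ is $G$-conjugate to
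$\cW_{\geq-1}$ or to $\cW_{\geq0}$.
\end{theo}
\begin{proof}
Theorem \ref{main} applies by Lemma \ref{twotrans}. Formula \eqref{ind} gives $3-6g-2m\geq0$, so $g=0$ and
$m\leq1$. Thus $\Sigma$ is isomorphic to $\bD$, and a diffeomorphism of $S^1$ takes $\cW(\Sigma)$ to
$\cW_{\geq-1}$. This settles the case $m=0$.

If $m=1$, then $D\neq0$. So $\fp$ has a common zero $Q$ inside $\bD$, and $\fp=\cW(\bD,[Q])$ by comparing
codimensions. A M\"obius transformation moves $Q$ to $0$. In both cases, if the diffeomorphism reverses
orientation, compose it with $\theta\mapsto-\theta$ and replace $\fp$ by $\ol{\fp}$.
\end{proof}

Let $H\subseteq G$ be a closed subgroup, and let $\fh$ be the complex span of the real vector fields whose
flows lie in $H$. Call $G/H$ \emph{nontrivial} if $\fh\neq\cW$. As usual, an \emph{invariant complex structure}
on $G/H$ is a closed $H$-stable subalgebra $\fp$ with
\[
\fp+\ol{\fp}=\cW,\qquad \fp\cap\ol{\fp}=\fh .
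\]
This asks only for formal integrability. If $G$ acts smoothly and transitively by biholomorphic maps on a
complex Fr\'echet manifold $M$, and the differential of the orbit map at $o\in M$ is onto, then the kernel of
its complex linear extension $\cW\to T_oM$ is such a subalgebra for the stabilizer of $o$.

\begin{theo}\label{homog}
A nontrivial homogeneous space $G/H$ has an invariant complex structure if and only if $H$ is conjugate to
$\Rot(S^1)$ or to $\PSU(1,1)$. Each of these spaces has exactly two invariant complex structures, and they are
complex conjugate to each other.
\end{theo}
\begin{proof}
The algebras $\cW_{\geq0}$ and $\cW_{\geq-1}$ and their conjugates define such structures. Conversely, let
$\fp$ be one. By Theorem \ref{zero} we may assume that $\fp=A(\bD)d_k$ with $k=0$ or $k=-1$. Then
$B(\fp)=A(\bD)$. Every $\varphi\in H$ preserves this algebra, so $t\circ\varphi$ and $t\circ\varphi^{-1}$
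extend to mutually inverse holomorphic maps of $\bD$. Hence $H\subseteq\PSU(1,1)$.

If $k=-1$, then $\fh$ is spanned by $d_{-1},d_0,d_1$, so $H=\PSU(1,1)$. If $k=0$, then $H$ fixes the common zero
$0$ of $\fp$ and $\fh=\bC d_0$, so $H=\Rot(S^1)$.

It follows that every invariant complex structure on one of these two spaces is obtained from the standard one
or its conjugate by an element of $G$ normalizing $H$. An element normalizing $\Rot(S^1)$ has constant
derivative, so it is a rotation. Since the maximal compact subgroups of $\PSU(1,1)$ are conjugate, $\PSU(1,1)$
is also its own normalizer. This proves the last assertion.
\end{proof}

\section{Examples}\label{ex}

We close with applications to some familiar spaces.

\begin{exam}
Coadjoint orbits of the Virasoro group.
\end{exam}

Every coadjoint orbit is a homogeneous space of $G$. For nonzero central charge, the stabilizers in the smooth
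dual are listed in \cite{Wi}. Up to conjugacy they are the rotation group, the $n$-fold covers of $\PSU(1,1)$,
and one dimensional groups whose Lie algebra is spanned by a field with zeros. By Theorem \ref{homog}, only the
rotation group and the case $n=1$ give orbits with an invariant complex structure. This contains the statement
on K\"ahler orbits in \cite{NV,Se}. No compatibility with the symplectic form is needed, and the criterion of
Theorem \ref{homog} applies equally to central charge zero and to orbits of distributions.

\begin{exam}
The Virasoro group.
\end{exam}

Its complexified Lie algebra is $\Vir=\cW\oplus\bC C$, where $C$ is central, $\ol{C}=-C$ and
\[
[d_m,d_n]=(n-m)d_{m+n}+\delta_{m+n,0}\frac{m^3-m}{12}C .
\]
A left-invariant complex structure on the group is a closed subalgebra $\fs$ with $\fs\oplus\ol{\fs}=\Vir$. The
next result also covers the other homogeneous spaces of this group.

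\begin{prop}\label{vir}
Let $\fs\neq\Vir$ be a closed subalgebra with $\fs+\ol{\fs}=\Vir$. Then $\fs$ or $\ol{\fs}$ is $G$-conjugate to
one of
\[
\cW_{\geq-1}\oplus\bC C,\qquad \cW_{\geq0}\oplus\bC C,\qquad
\cW_{\geq1}\oplus\bC(d_0+\lambda C)\quad(\lambda\in\bC\setminus\bR).
\]
The left-invariant complex structures on the Virasoro group are exactly those of the third kind.
\end{prop}
\begin{proof}
The image $\fp$ of $\fs$ in $\cW$ is closed, because $\fs+\bC C$ is closed, and it has defect zero. By Theorem
\ref{zero} we may assume that $\fp$ is $\cW$, $\cW_{\geq-1}$ or $\cW_{\geq0}$. If $C\in\fs$, we get the first two
algebras.

Let $C\notin\fs$, so that $\fs\to\fp$ is bijective. Brackets do not depend on central terms. So
$d_n=\frac1n[d_0,d_n]$ lies in $\fs$ whenever $n\neq0$ and $d_n\in\fp$. If $d_{-1}\in\fp$, then also
$d_0=\frac12[d_{-1},d_1]\in\fs$. For $\fp=\cW$, the bracket $[d_{-2},d_2]$ now gives $C\in\fs$. For
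$\fp=\cW_{\geq-1}$ we get $\fs=\cW_{\geq-1}$ and $C\notin\fs+\ol{\fs}$. Both are excluded.

Hence $\fs=\cW_{\geq1}\oplus\bC(d_0+\lambda C)$. The conjugate of $d_0+\lambda C$ is $-(d_0+\ol{\lambda}C)$. So
$\fs+\ol{\fs}=\Vir$ exactly when $\lambda\notin\bR$, and then the sum is direct.
\end{proof}

In particular, every left-invariant complex structure on the Virasoro group is also right-invariant under a
conjugate of the rotation group. This is the analogue of Pittie's theorem \cite{Pi} for compact groups.

\begin{exam}
CR structures of hypersurface type on $G$.
\end{exam}

These are the closed subalgebras with $\fp\cap\ol{\fp}=0$ and $\kappa(\fp)=1$. If $\mu$ spans
$(\fp+\ol{\fp})^\perp$, the Levi form on $\fp$ is a multiple of $\langle\mu,[x,\ol{y}]\rangle$. The standard
example is $\cW_{\geq1}$.

\begin{prop}
If the Levi form has infinite rank, then $\fp$ or $\ol{\fp}$ is $G$-conjugate to one of
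\begin{enumerate}
\item $\cW(\bD,[0]+[a])$ with $0\leq a<1$;
\item $\bC(d_0+ad_1)\oplus\cW_{\geq2}$ with $a>0$;
\item $\bC(d_0+ad_2)\oplus\bC d_1\oplus\cW_{\geq3}$ with $a>0$.
\end{enumerate}
Each of these is a left-invariant CR structure of hypersurface type on $G$.
\end{prop}
\begin{proof}
The support of $\mu$ is infinite, since otherwise the Levi form would have finite rank. So $\fp$ is
$2$-transitive by Lemma \ref{twotrans}. Theorem \ref{main} gives $6g+2m=4$, so we may assume that $\fp$ has
codimension $2$ in $\cW(\bD)$ and has a common zero at $0$. The rest is parallel to the algebraic case treated in
\cite{PS}.

If there is a second common zero, we get (1) after a rotation. Otherwise
$\cW_{\geq k}\subseteq\fp\subset\cW_{\geq0}$ for some $k$, and exactly one $n\geq0$ fails to occur as the lowest
index of an element of $\fp$. Then $\cW_{\geq n+1}\subseteq\fp$. The relation $[d_1,d_{n-1}]=(n-2)d_n$ forces
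$n\leq2$.

For $n=0$ we get (1) with $a=0$. For $n=1$ we get (2) with $a\in\bC$. For $n=2$, $\fp$ is spanned modulo
$\cW_{\geq3}$ by elements $d_0+ad_2$ and $d_1+cd_2$. Their bracket is congruent to $d_1+2cd_2$, so $c=0$, and we
get (3) with $a\in\bC$.

All these spaces are subalgebras of $\cW_{\geq0}$, and $\cW_{\geq0}\cap\ol{\cW_{\geq0}}=\bC d_0$. So
$\fp\cap\ol{\fp}=0$ exactly when $d_0\notin\fp$, and then $\kappa(\fp)=1$ by \eqref{ind}. This always holds in
(1). In (2) and (3) it means $a\neq0$, and a rotation makes $a$ positive.
\end{proof}

\begin{exam}
Surfaces of positive genus.
\end{exam}

If $\Sigma$ has genus $g\geq1$, its double has no nonzero holomorphic vector field. So $\cW(\Sigma)$ is a
left-invariant CR structure on $G$ of codimension $6g-3$. It is the isotropy algebra of $\Sigma$ for the action
of vector fields on moduli of surfaces with parametrized boundary (cf. \cite{Ko,BS,MP}). Theorem \ref{main} is a
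converse: every $2$-transitive left-invariant CR structure of finite codimension on $G$ is a subalgebra of finite
codimension $m$ in some $\cW(\Sigma)$ with $g\geq0$, and its codimension is the odd number $6g-3+2m$.

\begin{thebibliography}{BSt}

\bibitem[BSt]{BSt} H. Behnke, K. Stein, Entwicklung analytischer Funktionen auf Riemannschen Fl\"achen,
Math. Ann. 120 (1949), 430--461.

\bibitem[BS]{BS} A. A. Beilinson, V. V. Schechtman, Determinant bundles and Virasoro algebras,
Comm. Math. Phys. 118 (1988), 651--701.

\bibitem[Bi]{Bi} E. Bishop, Analyticity in certain Banach algebras, Trans. Amer. Math. Soc. 102 (1962),
507--544.

\bibitem[BR]{BR} M. J. Bowick, S. G. Rajeev, The holomorphic geometry of closed bosonic string theory and
$\Diff\,S^1/S^1$, Nuclear Phys. B 293 (1987), 348--384.

\bibitem[BI]{BI} L. Buzaglo, C. Ingalls, Lie subalgebras of vector fields on curves, arXiv:2606.21748.

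\bibitem[Gr]{Gr} J. Grabowski, Isomorphisms and ideals of the Lie algebras of vector fields,
Invent. Math. 50 (1978), 13--33.

\bibitem[GN]{GN} R. C. Gunning, R. Narasimhan, Immersion of open Riemann surfaces, Math. Ann. 174 (1967),
103--108.

\bibitem[K]{K} A. A. Kirillov, K\"ahler structures on $K$-orbits of the group of diffeomorphisms of a circle,
Funct. Anal. Appl. 21 (1987), 122--125.

\bibitem[KY]{KY} A. A. Kirillov, D. V. Yur'ev, K\"ahler geometry of the infinite-dimensional homogeneous space
$M=\Diff_+(S^1)/\Rot(S^1)$, Funct. Anal. Appl. 21 (1987), 284--294.

\bibitem[Ko]{Ko} M. L. Kontsevich, The Virasoro algebra and Teichm\"uller spaces, Funct. Anal. Appl. 21 (1987),
156--157.

\bibitem[KN]{KN} I. M. Krichever, S. P. Novikov, Algebras of Virasoro type, Riemann surfaces and structures of
the theory of solitons, Funct. Anal. Appl. 21 (1987), 126--142.

\bibitem[L]{L} L. Lempert, The Virasoro group as a complex manifold, Math. Res. Lett. 2 (1995), 479--495.

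\bibitem[MP]{MP} S. Maibach, E. Peltola, Complex deformations of the circle: Group cohomology and Virasoro
uniformization, arXiv:2605.20175.

\bibitem[NV]{NV} S. Nag, A. Verjovsky, $\Diff(S^1)$ and the Teichm\"uller spaces, Comm. Math. Phys. 130 (1990),
123--138.

\bibitem[PS]{PS} A. V. Petukhov, S. J. Sierra, The Poisson spectrum of the symmetric algebra of the Virasoro
algebra, Compos. Math. 159 (2023), 933--984.

\bibitem[Pi]{Pi} H. V. Pittie, The Dolbeault-cohomology ring of a compact, even-dimensional Lie group,
Proc. Indian Acad. Sci. Math. Sci. 98 (1988), 117--152.

\bibitem[Ra]{Ra} Yu. P. Razmyslov, Identities of algebras and their representations, Transl. Math. Monogr. 138,
Amer. Math. Soc., 1994.

\bibitem[Ro]{Ro} H. L. Royden, Function theory on compact Riemann surfaces, J. Analyse Math. 18 (1967),
295--327.

\bibitem[Sa]{Sa} H. Samelson, A class of complex-analytic manifolds, Portugal. Math. 12 (1953), 129--132.

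\bibitem[Se]{Se} A. G. Sergeev, K\"ahler geometry of the universal Teichm\"uller space and coadjoint orbits of
the Virasoro group, Trudy Mat. Inst. Steklova 253 (2006), 175--203.

\bibitem[St]{St} G. Stolzenberg, Uniform approximation on smooth curves, Acta Math. 115 (1966), 185--198.

\bibitem[Wa]{Wa} H.-C. Wang, Closed manifolds with homogeneous complex structure, Amer. J. Math. 76 (1954),
1--32.

\bibitem[We]{We} J. Wermer, Function rings and Riemann surfaces, Ann. of Math. 67 (1958), 45--71.

\bibitem[Wi]{Wi} E. Witten, Coadjoint orbits of the Virasoro group, Comm. Math. Phys. 114 (1988), 1--53.

\end{thebibliography}

\end{document}
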